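# Log-normal relaxation and its connection with mixing for the Hénon map at the edge of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relaxation and mixing of the strongly dissipative Hénon map are treated analytically at the edge of chaos. For $N\ge W$ orbits on a grid of $W$ cells, we determine the asymptotic number of occupied cells at all times up to $\ln W\ln N$. The initial exponential contraction is followed by a plateau and a log-normal decay. This decay is independent of the Jacobian, is absent in the logistic map, and is not a $q$-exponential. The ensemble-averaged sensitivity obeys the same law, which gives a proved relation between mixing and relaxation in two dimensions. The box-counting function of the global attracting set is also obtained.

**Keywords:** Hénon map, edge of chaos, renormalization, nonextensive thermostatistics

## 1. Introduction

Since the work of Tsallis, Plastino and Zheng [1], dissipative maps at the accumulation point of period doubling have served as a testing ground for the entropy

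$$S_q=\frac{1-\sum_{i=1}^W p_i^q}{q-1},\tag{1}$$

where $p_i$ is the fraction of an ensemble found in the $i$-th of $W$ cells. Two approaches have been followed.

The *mixing-based approach* studies the separation of nearby orbits. Along the critical orbit of the logistic map, the sensitivity $\xi(t)$ has the upper envelope $t^{1/(1-q_{mix})}$, with $q_{mix}=0.2445\ldots$ [1–3]. Its arithmetic mean over initial conditions grows faster, like $t^{{\rm const}\cdot\ln t}$, as Grassberger and Scheunert showed [4]. The same growth appears in kneading theory [5]. The kneading determinant is $\prod_k(1-z^{2^k})$, so lap numbers are governed by partitions into powers of two, whose asymptotics is classical [6].

The *relaxation-based approach* [7] spreads $N$ points over the phase space and records the number $W_{occ}=S_0+1$ of occupied cells. The data were described by a $q$-exponential with tail $t^{-\mu}$, where $\mu=1/(q_{rel}-1)\approx0.71$. Grassberger [8] argued that the asymptotic exponent for the logistic map is $0.8001\ldots$ Starting instead from a single cell and following $S_{q_{mix}}$, Borges et al. [9] proposed to connect the two approaches by

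$$q_{rel}(\infty)-q_{rel}(W)\propto W^{-|q_{mix}|}.\tag{2}$$

Borges and Tirnakli [10] took this programme to the Hénon map

$$x_{t+1}=1-ax_t^2+y_t,\qquad y_{t+1}=bx_t.\tag{3}$$

Their simulations gave a $b$-independent slope equal to the logistic one, together with support for (2). They concluded that the one-dimensional scenario carries over. They later replaced $W$ in (2) by the number of cells along the $x$ axis [11].

On the rigorous side, the critical map with small $b$ has zero topological entropy [12,14]. Its renormalizations converge [13], and its global attracting set consists of a Cantor set and the unstable manifolds of the periodic orbits [14]. Yomdin's theorem [15] then shows that curves are stretched subexponentially. We know of no sharper published estimate for this stretching, nor of a rigorous one for $W_{occ}$.

Our aim is to determine both quantities and to connect them. The outcome is independent of $b$, as [10] suggests, but it differs from the logistic case, because a two-dimensional grid resolves many sheets of the unstable manifolds.

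## 2. Analytical Results

### 2.1. Relaxation, mixing and their connection

Rescaling $y$ by $b$ turns (3) into $F(x,y)=(1-ax^2+by,\,x)$. Let $a=a_c(b)$ be the accumulation point of period doubling, and let $a_\infty=a_c(0)$. The phase space is a trapping square $B$ slightly larger than $[1-a_\infty,1]^2$, specified in Section 2.2. It is divided into $\sqrt W\times\sqrt W$ equal cells. Put

$$\Gamma(u)=\frac{(\ln u)^2}{2\ln2}-\frac{\ln u\,\ln\ln u}{\ln2}\quad(u\ge3),\qquad \Gamma(u)=0\quad(u<3).$$

Let $\log^*W$ be the number of times $\log_2$ must be applied to $W$ to reach a value at most $1$.

There is $b_0>0$ such that the following three theorems hold for $0<|b|\le b_0$, with constants that may depend on $b$.

**Theorem 1 (relaxation).** *Place $N\ge W$ points independently and uniformly in $B$, and let $W_{occ}(t)$ be the expected number of occupied cells at time $t$. Put*

$$u=\ln W\cdot\min\Big\{1,\frac{\ln N}{t}\Big\},\qquad R=\ln\ln W\cdot\log^*W .$$

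*For all large $W$ and all $1\le t\le\ln W\ln N$,*

$$\frac1C\Big[W|b|^t+\sqrt W\exp(\Gamma(u)-CR)\Big]\le W_{occ}(t)\le C\Big[W|b|^t+\sqrt W\exp(\Gamma(u)+CR)\Big].\tag{4}$$

*For $t\ge C\ln W$, the same bounds hold if the points start uniformly in a square of the size of one cell, centred at the fixed point of $F$ in $B$.*

**Theorem 2 (mixing).** *The average $\langle\xi(t)\rangle$ of $\|DF^t\|$ over $B$ satisfies*

$$\ln\langle\xi(t)\rangle=\Gamma(t)+O(\ln t).$$

**Theorem 3 (attracting set).** *The number of cells meeting $\mathcal A=\bigcap_tF^t(B)$ is*

$$\sqrt W\exp\big(\Gamma(\ln W)+O(\ln\ln W)\big).$$

Theorems 1 and 2 give the connection between the two approaches. For either ensemble and $C\ln W\le t\le\ln W\ln N$,

$$\ln\frac{W_{occ}(t)}{\sqrt W}=\ln\big\langle\xi(\lceil u\rceil)\big\rangle+O(R).\tag{5}$$

Thus, for $t\ge\ln N$, the relaxation curve is the mean sensitivity curve read at the reciprocal time $\ln W\ln N/t$. When $u$ is a positive power of $\ln W$, the error $R$ is smaller than both terms of $\Gamma(u)$.

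Take $N=W$, as in the single-cell runs of [10], and $t=(\ln W)^\theta$ with $1<\theta\le2$. Then

$$\ln\frac{W_{occ}}{\sqrt W}=\Big(\frac{(2-\theta)^2}{2\ln2}+o(1)\Big)(\ln\ln W)^2.\tag{6}$$

This is the log-normal decay. Its profile is strictly convex in $\ln t$, whereas the logarithm of a decaying $q$-exponential is concave in $\ln t$. No choice of $q_{rel}$ and relaxation time, even depending on $W$, can reproduce it.

The mean log–log decay rate between $t=C\ln W$ and $t=(\ln W)^2$ is

$$\mu(W)=\tfrac12\log_2\ln W-\log_2\ln\ln W+O(\log^*W).\tag{7}$$

The corresponding index $1+1/\mu(W)$ tends to $1$, and its distance from the limit is asymptotic to $2/\log_2\ln W$. So a law of the form (2) fails for $S_0$ in this window.

The mechanism is simple. An orbit lingers in turn near saddles of periods $1,2,4,\ldots$, and each sequence of waiting times produces a sheet. The grid separates sheets whose histories differ within the last $O(\ln W)$ iterations. At time $t$, a sample of size $N$ has left the saddles of period much below $t/\ln N$. The visible sheets therefore correspond to partitions of $u$ into powers of two. The rest of this section proves these statements.

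### 2.2. Renormalization

Let $f_0(x)=1-a_\infty x^2$, $s_k=-f_k(1)$ and $f_{k+1}(x)=-f_k^2(-s_kx)/s_k$. The maps $f_k$ converge to the Feigenbaum function. With their limit, they form a compact family of even analytic unimodal maps with negative Schwarzian derivative and a quadratic critical point.

We use their standard properties [13,17]. The interval $[-s_k,1]$ consists of $[-s_k,s_ks_{k+1}]$, a gap, and $[f_k^3(0),1]$. The two closed intervals are exchanged by $f_k$. The gap contains a repelling fixed point $\alpha_k$, and all its other points eventually leave it. Also $|f_k'|>1$ on $[\alpha_k,1]$.

We need the following result of de Carvalho, Lyubich and Martens [13, Sections 3.5 and 4], written in this normalization. Its analytic construction does not depend on the sign of $b$.

*For small $|b|$ and $a=a_c(b)$, there are complex neighbourhoods $\Omega_k$ of $[-s_k,1]$ of fixed width, real maps $F_k(x,y)=(g_k(x,y),x)$ holomorphic on $\Omega_k^2$ with $F_0=F$, and real affine maps $\Lambda_k$, such that*

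$$F_k^2\circ\psi_k=\psi_k\circ F_{k+1},\qquad \psi_k^{-1}(x,y)=(\Lambda_kg_k(x,y),\Lambda_ky).\tag{8}$$

*Here $\psi_k$ is the branch with $x$ near $[f_k^3(0),1]$. Write $\varphi_k=g_k(\cdot,0)$. There is $\beta=\beta(b)$, tending to $0$ with $b$, such that on $\Omega_k^2$*

$$|g_k-f_k|\le\beta,\qquad|\Lambda_k(x)+x/s_k|\le\beta,\qquad|g_k-\varphi_k|\le\varepsilon_k:=\beta^{2^k}.\tag{9}$$

The first two bounds in (9) come from continuity in $b$ for bounded $k$, and from the uniform exponential convergence in [13, Theorem 4.1] for large $k$. We also use that the local stable manifold of the fixed point of $F_k$ near $(\alpha_k,\alpha_k)$ is a holomorphic graph $x=\sigma_k(y)$ over $\Omega_k$, with $\sigma_k'=O(\varepsilon_k)$ [14, Section 3].

Until Section 2.7, the constants $c,C>0$ depend neither on the level $k$ nor on $b$. The bound $b_0$ is chosen last.

Choose small $0<\eta'\ll\eta$ and a small $\rho$, and put

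$$J_k=[-s_k-\eta,1+\eta'],\quad B_k=J_k^2,\quad Z_k=\Lambda_k^{-1}J_{k+1},\quad I_k=[\alpha_k-\rho,\alpha_k+\rho],\quad B=B_0.$$

For small $\beta$ we have $F_k(B_k)\subset B_k$. We also have $\psi_k(B_{k+1})\subset B_k$, because $|f_k'|>1$ near $1$. The interval $Z_k$ contains $[-s_k,s_ks_{k+1}]$ with a margin $c$, and it is at distance at least $c$ from $I_k$. Fix $\lambda>1$ such that $|f_k'|\ge\lambda+c$ within $2\rho$ of $\alpha_k$.

Every point of $J_k$ other than $\alpha_k$ is eventually mapped by $f_k$ into $[-s_k,s_ks_{k+1}]$. By compactness, there is $M$ with the following property for small $\beta$:

**(P)** An orbit of $F_k$ in $B_k$ with $x\notin I_k$ has $x\in Z_k$ after at most $M$ steps.

We follow orbits through the levels, starting at level $0$. A *state* $(x,y)\in B_k$ with $x\notin Z_k$ makes an *ordinary step* $F_k$. If $x\in Z_k$, it makes a *transition* to level $k+1$:

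$$T_k(x,y)=\psi_k^{-1}F_k(x,y)=\big(\Lambda_kg_k(g_k(x,y),x),\ \Lambda_kx\big).$$

The first component depends on $y$ only by $O(\varepsilon_k)$. By (8), it equals $\varphi_{k+1}(\Lambda_kx)$ at one value of $y$. Hence, for complex $x$ near $Z_k$ and $y\in\Omega_k$,

$$\Lambda_kg_k(g_k(x,y),x)=\varphi_{k+1}(\Lambda_kx)+O(\varepsilon_k)=\Lambda_k\varphi_k^2(x)+O(\varepsilon_k).\tag{10}$$

In particular, $T_k$ takes its values in $B_{k+1}$.

Let $\Psi_k=\psi_0\circ\cdots\circ\psi_{k-1}$. A state $(x,y)$ of level $k$ represents the point $\Psi_k(x,y)$, and a step of either kind represents $2^k$ iterations of $F$. The second coordinate of $\Psi_k$ is an affine function of $y$, with slope between $c^k$ and $1$ in modulus. If $0\le i<2^k$ has binary digits $i_j$, then

$$F^i\Psi_k=(F_0^{i_0}\psi_0)\circ\cdots\circ(F_{k-1}^{i_{k-1}}\psi_{k-1}),\qquad\|D(F^i\Psi_k)\|\le C^k.\tag{11}$$

### 2.3. Counting waiting times

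The following is a weak form of the asymptotics in [6].

**Lemma 1.** *Fix an integer $e\ge1$ and let $u$ be large.*

*(a) At most $\exp(\Gamma(u)+C\ln u)$ finite sequences of nonnegative integers satisfy $\sum_{j=0}^{k-1}(m_j+1)2^j\le u$.*

*(b) For some $k\le\log_2u$, at least $\exp(\Gamma(u)-C\ln u)$ sequences $(n_1,\ldots,n_{k-1})$ of nonnegative multiples of $e$ satisfy $\sum_jn_j2^j+(2e+1)2^k\le u$.*

*Proof.* Put $n=\log_2u$ and $G(k)=kn-k^2/2-k\log_2k$. Then

$$G(k)=\frac{\Gamma(u)}{\ln2}-\frac{(n-k)^2}{2}+(n-k)\log_2n+k\log_2\frac nk+O(n).$$

Thus $G(k)\le\Gamma(u)/\ln2+O(n)$ for $k\le n+1$, with equality up to $O(n)$ at $k=\lfloor n-\log_2n\rfloor$.

In (a) we have $k\le n+1$. The unit cubes attached to the sequences of length $k$ lie in a simplex of volume $u^k/(k!\,2^{k(k-1)/2})=2^{G(k)+O(n)}$.

In (b), take $k=\lfloor n-\log_2n\rfloor$ and allow every multiple of $e$ with $n_j\le u/(2k2^j)$. This gives at least $\prod_j u/(2ek2^j)=2^{G(k)+O(n)}$ sequences. ∎

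### 2.4. Upper bound on stretching

An iterated curve may be folded again close to an earlier fold, so its derivative is hard to control directly. We cut it into pieces of controlled complexity, in the spirit of Yomdin [15], and measure complexity by a complex degree, as for the crossed mappings of [16]. A fold can square the size of a piece. The construction works because $\varepsilon_k$ is also squared at each level.

Fix the initial value of $y$, and call the initial value of $x$ the parameter $\omega$. Let $r_*\ll\rho$ be a small constant. A *packet* of level $k$ consists of:

- a nonempty set $E$ of real parameters whose orbits have made the same sequence of steps and are now at level $k$;
- an open set $S\subset\mathbb C$ containing $E$, of diameter at most $1$;
- a disk $D(z,r)$ with real centre and radius $r\le r_*$.

We require that the current coordinates $x(\omega),y(\omega)$ be holomorphic on $S$, that $y(S)\subset\Omega_k$, and that $|x-z|\le r/1000$ on $E$. We also require $x:S\to D(z,r)$ to be proper. Its degree is the *degree* of the packet. Restriction to a smaller target preserves properness and degree.

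We use Rouché's theorem in the following form.

**(R)** Let $x:S\to U$ be proper of degree $d$, with $y(S)\subset\Omega_k$. Let $|h(x,y)-h_0(x)|\le\varepsilon$ on $\overline U\times\Omega_k$, with $h,h_0$ holomorphic. Suppose that the domain $U'$ is at distance greater than $\varepsilon$ from $h_0(\partial U)$, and that $h_0$ takes each value of $U'$ exactly $n$ times in $U$. Then $h(x(\omega),y(\omega))$, restricted to the preimage of $U'$, is proper of degree $nd$.

Indeed, for $\zeta\in U'$ and $0\le\tau\le1$, the solutions of $h_0+\tau(h-h_0)=\zeta$ stay in a fixed compact subset of $S$. Their number is therefore constant.

**Lemma 2.** *Let a packet of level $k$ have radius $r$, with $\varepsilon_k\le cr^2$. Its orbits that make an ordinary step form afterwards at most $C$ packets, of radii at least $cr$ and of the same degree. Those that make a transition form at most $C$ packets, of radii at least $cr^2$. In that case the degree is unchanged, except that it may double if $|\varphi_{k+1}'(\Lambda_kz)|\le Cr$.*

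*Proof.* The new $x$ is $h=h_0(x)+O(\varepsilon_k)$, where $h_0=\varphi_k$ or $h_0=\varphi_{k+1}\circ\Lambda_k$. Write

$$h_0(z+\zeta)=h_0(z)+A_1\zeta+A_2\zeta^2+O(\zeta^3),\qquad\Delta=r(|A_1|+|A_2|r).$$

We have $|A_1|+|A_2|\ge c$, and $|A_1|\ge c$ for an ordinary step. Thus $cr^2\le\Delta\le Cr$, and $\Delta\ge cr$ for an ordinary step. For small $r_*$, the cubic remainder and $|h-h_0|$ are each at most $\Delta/1000$.

For at least one $\tilde r\in\{r/4,r\}$, the ratio $|A_1/A_2|$ lies outside $(\tilde r/2,2\tilde r)$. On the circle $|\zeta|=\tilde r$ we then have

$$|A_1\zeta+A_2\zeta^2|\ge\tfrac13\tilde r(|A_1|+|A_2|\tilde r)\ge\Delta/48.$$

So (R) applies with $U=D(z,\tilde r)$ and $U'=D(h_0(z),\Delta/100)$. Here $n=1$ if $|A_1|\ge2|A_2|\tilde r$, and $n=2$ otherwise.

The real orbits land within $3\Delta/1000$ of $h_0(z)$. They can be grouped into at most $C$ packets of radius $\min(r,\Delta/200)$, whose disks lie in $U'$. ∎

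**Lemma 3.** *Let a packet of level $k$ have radius $r$, with $\varepsilon_k\le cr$, and let $n\ge1$. Its orbits whose next $n$ steps all start with $x\in I_k$ form afterwards at most $C$ packets, of radii at least $r/8$ and of the same degree. The constant $C$ does not depend on $n$.*

*Proof.* Use the Koenigs coordinate $\zeta$ of $\varphi_k$ at its fixed point near $\alpha_k$. It is bi-Lipschitz with constant $2$ on a disk of uniform size. For $|\zeta|\le\rho_1$, a step reads $\zeta\mapsto-\nu\zeta$ with an error at most $C_0\varepsilon_k$. Here $\lambda\le\nu\le C$, the constant $\rho_1$ is uniform, and we take $\rho\ll\rho_1$.

Let $\zeta_0$ be the coordinate of $z$, and put

$$U_j=D\big((-\nu)^j\zeta_0,r_j\big)\cap D(0,\rho_1),\qquad r_0=r/2,\qquad r_{j+1}=\nu r_j-2C_0\varepsilon_k.$$

Then $r_j\ge\nu^jr/3$. The set $-\nu U_j$ contains the $2C_0\varepsilon_k$-neighbourhood of $U_{j+1}$. So (R) applies at every step without changing the degree.

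For $j\le n$, the real orbits in question satisfy

$$|\zeta_j-(-\nu)^j\zeta_0|\le\nu^jr/400,\qquad|\zeta_j|\le\rho_1/2.$$

Their final positions form a set of diameter at most $\delta=\min(\nu^nr,\rho_1)$. Each is the centre of a disk of radius $\delta/4$ inside $U_n$. Returning to $x$, we group them into at most $C$ packets of radius $\min(\delta/8,r_*)$. ∎

By (P), a visit to level $k$ consists of a run of steps starting in $I_k$, at most $M$ further ordinary steps, and a transition. Suppose a packet arrives with radius at least $\varrho$. Lemmas 2 and 3 give radii at least $2c_1\varrho$ before the transition. A transition from radius at least $c_1\varrho$ gives radii at least $c_2\varrho^2$. Here $c_1,c_2\in(0,1)$ are constants. Define

$$\varrho_0=r_*,\qquad\varrho_{k+1}=c_2\varrho_k^2,\qquad\text{so that}\qquad\varrho_k=c_2^{-1}(c_2r_*)^{2^k}.$$

Since $\varepsilon_k=\beta^{2^k}$, a single choice of small $\beta$ makes $\varepsilon_k/\varrho_k^2$ as small as required for every $k$. The lemmas then apply at all levels, and packets arrive at level $k$ with radii at least $\varrho_k$.

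**Proposition 1.** *Let $\ell(t)$ be the supremum of the length of $F_K^t(\gamma)$, over all $K$ and all horizontal or vertical segments $\gamma\subset B_K$. Then $\ell(t)\le\exp(\Gamma(t)+C\ln(t+1))$.*

*Proof.* We take $K=0$, since the argument and its constants are the same for every $K$. One iteration maps a vertical segment injectively into a horizontal one, so let $\gamma$ be horizontal. Cover it by at most $C$ packets of radius $r_*$ and degree $1$.

Sort the orbits by the level $k$ of their last state at a time $\le t$, and by the numbers $m_0,\ldots,m_{k-1}$ of ordinary steps at the earlier levels. Then $\sum(m_j+1)2^j\le t$, and these data determine the number of steps made at level $k$. Each class consists of at most $C^{k+1}$ packets, of degree at most $2^k$.

On a packet, $x(\omega)$ takes each value at most $2^k$ times. So does $y(\omega)$, which is an affine function of the previous $x$. Hence $\int_E(|x'|+|y'|)\,d\omega\le C2^k$. By (11), each class contributes at most $C^{k+1}$ to the length. Since $k\le\log_2(t+1)$, Lemma 1(a) finishes the proof. ∎

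### 2.5. The time needed to reach a level

**Proposition 2.** *For $K,m\ge1$, the fraction of $B$ that has not reached level $K$ by time $(m+M+1)2^K$ is at most*

$$\exp\big(C2^K+CK\ln(m+1)-c\,m\,2^{-\log^*K}\big).$$

*Proof.* Fix the initial $y$. Before each transition from level $j$, subdivide every packet into at most $C/\varrho_j$ packets of radius exactly $c_1\varrho_j$. This preserves the lower bounds on the radii. Up to level $K$, it multiplies the number of packets by at most $\exp(C2^K)$.

*The degree seldom doubles.* Let $v_k=\max_{J_k}\varphi_k$ and $w_k=\varphi_k(v_k)$. The point $w_k$ is close to $-s_k$, so it lies in $Z_k$ with a margin $c$. Taking maxima over $Z_k$ in (10) gives

$$\Lambda_kw_k=v_{k+1}+O(\varepsilon_k).$$

Consequently, a state of level $k$ with $|x-w_k|=\delta\le c$ makes an immediate transition, and its new $x$ is within $C(\delta+\varepsilon_k)$ of $w_{k+1}$. This transition does not double the degree, because $\Lambda_kx$ is near $1$.

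Suppose that the degree doubles on leaving level $j$, with $j$ large. By Lemma 2, every orbit of the packet lands within $C\varrho_j$ of $v_{j+1}$. One step later it is within $C\varrho_j$ of $w_{j+1}$. By induction, $|x-w_k|\le C^{k-j}\varrho_j$ at the following levels, for as long as this bound stays below $c$. Since $\ln(1/\varrho_j)\ge c2^j$, the next doubling cannot occur before level $c2^j$.

There are therefore at most $\log^*K+C$ doublings below level $K$. All degrees are at most $d=C2^{\log^*K}$.

*Long runs are rare.* By (P), an orbit that is late must begin its visit to some level $k<K$ with more than $m$ steps from $I_k$. Take the first such $k$. On arrival, these orbits belong to at most $(m+1)^K\exp(C2^K)$ packets.

Put $\Phi=x-\sigma_k(y)$. Invariance of the stable manifold gives

$$\Phi\circ F_k=[g_k(x,y)-g_k(\sigma_k(y),y)]-[\sigma_k(x)-\sigma_k(\sigma_k(y))].$$

Thus $|\Phi\circ F_k|\ge\lambda|\Phi|$ when $x\in I_k$, and our orbits arrive with $|\Phi|\le\delta:=C\lambda^{-m}$. We may assume $\delta\le\varrho_k/10$, since otherwise $m\le C2^K$ and the proposition is trivial.

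Consider a packet of radius $r$ and degree $d'\le d$ that contains such an orbit. Then $|\sigma_k(y)-z|\le r/2$ throughout $\Omega_k$. So $\Phi$ has exactly $d'$ zeros in $S$, and $\liminf|\Phi|\ge r/2$ at $\partial S$.

Let $P$ be the monic polynomial with these zeros. Since $|P|\le1$ on $S$, the maximum principle for $P/\Phi$ gives $|P|\le2|\Phi|/r$ on $S$. Every parameter with $|\Phi|\le\delta$ therefore lies within $(2\delta/r)^{1/d}$ of a zero. The real ones have measure at most $2d(2\delta/\varrho_k)^{1/d}$. Sum over the packets and over $k$, and integrate over the initial $y$. ∎

### 2.6. Construction of separated sheets

A *flat curve* of level $k$ is a $C^1$ graph $y=Y(x)$ over $I_k$, contained in $B_k$, with $|Y'|\le1$. Horizontal segments over $I_k$ are flat. So is the local unstable manifold of the fixed point near $(\alpha_k,\alpha_k)$.

**Lemma 4.** *There is an even integer $e\ge2$ with the following properties. Let $K\ge1$, let $\mathbf n=(n_0,\ldots,n_{K-1})$ be nonnegative integers, and put $t=\sum_k(n_k+e+1)2^k$.*

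*(a) Every flat curve of level $0$ contains an arc whose image under $F^t$ projects onto a set containing an interval $Y_K$ of the $y$ axis. This interval depends only on $K$ and has length at least $c^K$. Along the arc, $\|DF^t\|\le C^{\sum_k(n_k+e+1)}$.*

*(b) Let $\mathbf n\ne\mathbf n'$ have the same $K$ and $t$, and let $j$ be the last index at which they differ. If $j\ge1$ and $n_j'-n_j$ is a positive multiple of $e$, then the corresponding images are at distance at least $c^K(c|b|)^\tau$, where*

$$\tau=\sum_{k\ge j}(n_k+e+1)2^k+e2^{j-1}.$$

*This holds even if the two arcs come from different flat curves.*

*Proof.* (a) Since $f_k$ expands $I_k$, the map $F_k$ takes a subarc of any flat curve onto a flat curve.

The point $-s_k\alpha_{k+1}\in Z_k$ has period two. Follow its successive positive preimages under $f_k$. The first is the other point of the cycle. The second is $s_k\alpha_{k+1}$, which lies in the gap because $s_k<\alpha_k$ for every $k$. The later ones converge to $\alpha_k$, and none is critical.

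By compactness, there is an even $e$, independent of $k$, such that $f_k^e$ maps a subinterval of the interior of $I_k$ diffeomorphically onto

$$-s_k[\alpha_{k+1}-2\rho,\alpha_{k+1}+2\rho],$$

with derivative bounded away from $0$. By (9) and (10), $T_kF_k^e$ maps the corresponding part of a flat curve to a curve $C^1$-close to $x=f_{k+1}(y)$. The image contains a flat curve of level $k+1$, whose $y$-range contains $[\alpha_{k+1}-c\rho,\alpha_{k+1}+c\rho]$.

At each level $k<K$, apply $n_k$ steps within $I_k$ and then $T_kF_k^e$. Every step has bounded derivative. The properties of $\Psi_K$ now give (a).

(b) At time $t-\tau$, the orbit with itinerary $\mathbf n$ has made the first of its $e$ extra steps at level $j-1$. It is thus at $\Psi_{j-1}(x,y)$ with $y\in I_{j-1}$.

The other orbit reaches level $j$ at least $e2^j$ iterations before the first one does. Since $e$ is even, at time $t-\tau$ it is at a state of level $j$. Its position is therefore $\Psi_{j-1}(x',y')$ with $y'\in Z_{j-1}$.

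The two points are at distance at least $c^j$. Each further iteration multiplies their distance by at least $c|b|$. ∎

### 2.7. Proofs of the theorems

Constants may now depend on $b$. Write $L=\ln W$ and $H=\ln N$. We use the elementary inequality

$$\Gamma(v)\le\Gamma(u)+C\ln\theta\,\ln L\qquad(1\le u,v\le CL,\quad v\le\theta u,\quad\theta\ge2).\tag{12}$$

If $\Sigma\subset B$ is an embedded image of a square, every cell meeting $\Sigma$ either lies inside it or meets its boundary. The number of these cells is at most

$$W\,\frac{{\rm area}\,\Sigma}{{\rm area}\,B}+C\big(1+\sqrt W\,{\rm length}\,\partial\Sigma\big).\tag{13}$$

**Proof of Theorem 2.** Integration along horizontal and vertical segments gives $\langle\xi(t)\rangle\le C\ell(t)$. Proposition 1 yields the upper bound.

For the lower bound, take the sequences of Lemma 1(b) with $u=t$, and choose $n_0$ so that the total time is $t$. By Lemma 4, each horizontal segment contains $\exp(\Gamma(t)-C\ln t)$ or more disjoint arcs whose images have length at least $c^K\ge t^{-C}$. Integrate over $y$. ∎

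**Upper bound in Theorem 1.** Put $t_1=\lceil L/|\ln|b||\rceil$, so that $|b|^{t_1}\le1/W$. Let $d=2^{\log^*W}$ and $m=\lceil C_1dH\rceil$, where $C_1$ is large enough that $m\ge t_1$.

Suppose first that $t<4(m+M+1)$. Then $n=\min(t,t_1)$ is at most $Cdu$. All points lie in $F^n(B)$, which by (13) meets at most $W|b|^t+C\sqrt W\ell(n)$ cells. Proposition 1 and (12) give (4).

Otherwise, let $K\ge1$ be the largest integer with $(m+M+1)2^K\le t/2$. Since $t\le LH$, we have $2^K\le L\le H$. For large $C_1$, Proposition 2 shows that the fraction of $B$ not reaching level $K$ by time $t/2$ is at most $N^{-2}$. The density of either ensemble is at most $W\le N$ times the uniform one. So the expected number of exceptional orbits is at most $1$.

At time $t$, each of the other orbits lies in one of the sets

$$F^i\Psi_KF_K^n(B_K),\qquad0\le i<2^K,\qquad n=\lceil t_1/2^K\rceil.$$

Each set lies in $F^{t_1}(B)$, so its area is at most that of one cell. By (11), its boundary has length at most $4C^K\ell(n)$. Thus

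$$W_{occ}(t)\le L^C\sqrt W\,\ell(n).$$

Maximality of $K$ gives $2^K\ge ct/(dH)$, and hence $n\le Cdu$. Proposition 1 and (12) again give (4).

**Lower bound in Theorem 1.** Start with the uniform ensemble. The Jacobian is constant, so the probability $p_i$ of any cell at time $t$ is at most $1/(W|b|^t)$. Therefore

$$W_{occ}(t)\ge\tfrac12\sum_i\min(1,Np_i)\ge\tfrac12W|b|^t.$$

Choose $c_3$ so small that $(c|b|)^{c_3L}\ge W^{-1/4}$, with $c\le1$ as in Lemma 4(b). For $t\le c_3L$ the first term of (4) dominates, so assume $t>c_3L$.

Let $c_4$ be a small constant, and let $\kappa\ge0$ be the least integer with $t/2^\kappa\le c_4H$. Then $u_0=c_3L/2^{\kappa+1}$ is comparable to $u$. Lemma 1(b), with indices shifted by $\kappa$, gives a level $K=O(\ln L)$ and at least $\exp(\Gamma(u)-C\ln L)$ sequences $(n_{\kappa+1},\ldots,n_{K-1})$ of multiples of $e$ such that

$$\sum_{k>\kappa}n_k2^k+(2e+1)2^K\le c_3L/2.\tag{14}$$

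If $u_0$ is too small for that lemma, take $K=\kappa+1$ and only the empty sequence. The separation estimate below is then unnecessary, and $(e+1)2^K\le t$ still holds for large $W$.

Complete each sequence to total time $t$, using $n_k\in\{0,1\}$ for $k<\kappa$ and a suitable $n_\kappa\ge0$. The total number of steps is at most $c_4H+CK$. For small $c_4$, Lemma 4(a) gives $\|DF^t\|\le N^{1/4}$ along each arc.

Consider a pair consisting of one itinerary and one row of cells lying over $Y_K$. There are at least

$$\sqrt W\exp(\Gamma(u)-C\ln L)\tag{15}$$

such pairs. By the derivative bound, one orbit follows the given itinerary and ends in the given row with probability at least

$$cW^{-1/2}N^{-1/4}\ge cN^{-3/4}.$$

Each pair is therefore realized by one of the $N$ orbits with probability at least $1/2$.

By (14) and Lemma 4(b), orbits with different itineraries end at distance at least $c^KW^{-1/4}$, which exceeds the diameter of a cell. Different pairs thus occupy different cells, and (15) gives the lower bound.

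Now start from the small square centred at the fixed point. Its horizontal segments cross the local stable manifold in their middle halves. Take $\rho$ so small that the logarithms of the largest and smallest expansion rates on $I_0$ have ratio below $1.1$. After $n_*=O(L)$ iterations, a subarc of each segment covers a flat curve, with expansion at most $W^{0.6}$. Normalized length on the segment thus gives density at least $cW^{-0.1}$ on this curve.

For $t\ge CL$, repeat the preceding argument with $t-n_*\ge t/2$ in place of $t$. Each pair now has probability at least $cN^{-0.85}$, which is still sufficient. ∎

**Proof of Theorem 3.** For the upper bound, use $\mathcal A\subset F^{t_1}(B)$, estimate (13) and Proposition 1.

For the lower bound, apply the construction leading to (15) with $\kappa=0$ and $t=\lceil c_3L\rceil$. Take the local unstable manifold of the fixed point as the initial flat curve. All its images lie in $\mathcal A$, so every pair supplies a different cell meeting $\mathcal A$. ∎

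## 3. Conclusions

For the strongly dissipative Hénon map at the edge of chaos, relaxation up to time $\ln W\ln N$ and the mean sensitivity are governed by one function $\Gamma$, which does not depend on $b$. Relation (5) connects them, for both the uniform ensemble and the one-cell ensemble at the fixed point. This gives proved forms of the $b$-independence and of the link between mixing and relaxation sought in [10].

The one-dimensional scenario is nevertheless incomplete. For $b=0$ the ensemble lies on a parabola and occupies $O(\sqrt W)$ cells. For every small $b\ne0$, the plateau exceeds this by a factor larger than any power of $\ln W$. This factor then decays log-normally, with an effective exponent that diverges as the grid is refined.

The results have three limitations. The threshold $b_0$ is not explicit, and the expansions are in $\ln\ln W$, so they are not quantitative fits to the simulations of [10]. Times beyond $\ln W\ln N$, where a power law like that of [8] is expected, are not treated. Finally, the failure of a law of type (2) is proved for $S_0$ in the window of (7), and the corresponding question for $S_{q_{mix}}$ is not decided here.
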